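\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\tg}{\mathbf{t}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Least action and integrability]{Least action and integrability in Hamiltonian mechanics on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Stern characterized Lie--Poisson dynamics on the dual of a Lie algebroid $A$ by the stationarity of a phase space action. We strengthen stationarity to uniqueness, minimality, and existence within an $A$-homotopy class. For a hyperregular Hamiltonian, short solutions are determined by their classes if and only if $A$ is integrable. For a convex one, this is also equivalent to short solutions having least action. For a Tonelli Hamiltonian, every class over an orbit contains a minimizer if and only if $A$ is integrable over that orbit. Over a nonintegrable orbit, solutions exist nevertheless: every class with a given initial point contains infinitely many, apart from an exceptional set of codimension at least two, which is empty for a generic potential.
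\end{abstract}

\maketitle

\section{Introduction}

On a cotangent bundle $T^*Q$, the solutions of Hamilton's equations are the stationary points of the action
\[
\int_0^T \bigl( \langle p, \dot q \rangle - H(q,p) \bigr) \,\dd t .
\]
For Hamiltonians that are convex in $p$, two classical theorems say much more. After maximizing over $p$, short solutions minimize the action (Weierstrass), and every homotopy class of paths with fixed endpoints contains a minimizing solution (Tonelli).

The stationarity statement extends to the dual of any Lie algebroid $A \to Q$. Hu and Stern \cite{HS} express the Lie--Poisson equations on $A^*$ through a connection, and prove them equivalent to a phase space principle and, for hyperregular $H$, to the Lagrangian principle of \cite{We,Ma,LST}. J\'o\'zwikowski \cite{Jo} had obtained a phase space principle for general algebroids, and Grabowski and J\'o\'zwikowski \cite{GJ} a maximum principle. The role of the endpoints is played here by the $A$-homotopy class of a path \cite{Ma}. These results are all first-order conditions. They do not say whether a class contains a solution, how many it contains, or whether any of them minimizes.

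In this paper, we show that the answers are governed by the integrability of $A$. The theorem of Weierstrass holds, locally uniformly, exactly when $A$ is integrable (Theorem~\ref{thm:local}). The theorem of Tonelli holds over an orbit exactly when the restriction of $A$ to that orbit is integrable. Over a nonintegrable orbit, the classes do not form a manifold and most of them have no minimizer. Our main result (Theorem~\ref{thm:main}) is that they still contain solutions, in fact infinitely many, outside an exceptional set that is always small and generically empty.

In the integrable case, the positive statements come from classical arguments on the source fibers of a groupoid. Local solvability of the two-point problem in that case is due to Marrero, Mart\'in de Diego, and Mart\'inez \cite{MMM}. The closest global result we know is the Cartan--Hadamard theorem of Boucetta \cite{Bo}, for complete algebroid metrics of nonpositive curvature, where integrability is part of the conclusion. Our contributions are the converses and the nonintegrable case. Both rest on the monodromy theory of Crainic and Fernandes \cite{CF}.

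The sections proceed as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} recalls the phase space principle, $A$-homotopy, and monodromy.
\item Section~\ref{sec:local} proves that integrability is equivalent to short-time uniqueness and to short-time least action.
\item Section~\ref{sec:orbit} describes the classes over an arbitrary orbit, and identifies the individual solutions whose short subarcs have least action.
\item Section~\ref{sec:construction} constructs solutions in classes that have no minimizer, provided a certain cohomology class vanishes, and shows that it usually does.
\item Section~\ref{sec:main} collects these results into the global theorem.
\end{itemize}

\section{Lie algebroid preliminaries}
\label{sec:prelim}

\subsection{The phase space principle}

Let $\tau \colon A \to Q$ be a Lie algebroid with anchor $\rho$ and dual $\pi \colon A^* \to Q$. We use the $(-)$ Lie--Poisson structure; for the other sign, replace $H$ by $-H$. Fix a $TQ$-connection $\nabla$ on $A$. It splits vectors and covectors into vertical and horizontal parts, and it gives the $A$-connection $\nb_X Y = \nabla_{\rho(Y)} X + [X,Y]$, with dual $\nb^*$. Paths are smooth unless stated otherwise.

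\begin{definition}
An \emph{$A$-path} is a path $a \colon [0,T] \to A$ whose base path $q$ satisfies $\dot q = \rho(a)$. Its \emph{admissible variations} have vertical part $\nb_a b$ and horizontal part $\rho(b)$, where $b$ is a path in $A$ over $q$ with $b(0) = b(T) = 0$. An \emph{$(A \oplus A^*)$-path} $(a,p)$ consists of an $A$-path and a path in $A^*$ over the same base path. The vertical variation of $p$ is unrestricted. Given $H \in C^\infty(A^*)$, the \emph{action} is
\[
S(a,p) \coloneqq \int_0^T \bigl( \langle p,a \rangle - H(p) \bigr) \,\dd t .
\]
\end{definition}

The Hamiltonian is \emph{hyperregular} if $\dd H^\ver \colon A^* \to A$ is a diffeomorphism. We then set $L(a) = \langle p,a \rangle - H(p)$, where $a = \dd H^\ver(p)$, and $S_L(a) = \int_0^T L(a) \,\dd t$.

\begin{theorem}[{\cite[Theorems 3.3, 4.3, and 5.3]{HS}}]
\label{thm:HS}
An $(A \oplus A^*)$-path is stationary for $S$ under admissible variations if and only if
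\begin{equation}
\label{e:LP}
a = \dd H^\ver(p), \qquad \nb^*_a p = -\rho^*\bigl( \dd H^\hor(p) \bigr).
\end{equation}
The paths $p$ arising in this way are the integral curves of the Hamiltonian vector field. For hyperregular $H$, \eqref{e:LP} holds if and only if $p = \dd L^\ver(a)$ and $a$ is stationary for $S_L$.
\end{theorem}

We call such a pair, or its first component, a \emph{solution}.

\begin{remark}
\label{rmk:pullback}
A Lie algebroid morphism $E \to A$ that is bijective on fibers identifies the admissible variations of an $E$-path with those of its image \cite{Ma}. Hence a path is a solution for the pullback of $H$ if and only if its image is a solution for $H$.
\end{remark}

\subsection{Homotopy and monodromy}

Let $a_\epsilon$, $\epsilon \in [0,1]$, be a smooth family of $A$-paths with a common initial base point. Define $b(\epsilon,t)$ by the linear equation
\begin{equation}
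\label{e:b}
(\partial_\epsilon a)^\ver = \nb_a b, \qquad b(\epsilon,0) = 0 .
\end{equation}
In a local frame with $[e_I,e_J] = C^K_{IJ} e_K$, this reads $\partial_\epsilon a^K = \partial_t b^K + C^K_{IJ} a^I b^J$. Then $\rho(b) = \partial_\epsilon q$, and $a\,\dd t + b\,\dd\epsilon$ is a Lie algebroid morphism from the tangent bundle of the rectangle to $A$ \cite[\S1.3]{CF}.

The family is an \emph{$A$-homotopy} if $b(\epsilon,T) = 0$ for all $\epsilon$, and we then write $a_0 \sim a_1$. Every admissible variation is tangent to an $A$-homotopy \cite{Ma}. After rescaling time, the $A$-homotopy classes, which we simply call \emph{classes}, form the Weinstein groupoid $\mathcal G(A)$.

Let $\mathfrak g_q = \ker \rho_q$ be the isotropy Lie algebra and $G_q$ its simply connected group. The \emph{monodromy group} $N_q$ consists of those $v$ in the center $Z(\mathfrak g_q)$ for which the constant $A$-path $v$ on $[0,1]$ is $A$-homotopic to zero. The restriction of $A$ to an orbit $O$ is denoted by $A_O$.

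\begin{theorem}[Crainic--Fernandes \cite{CF}]
\label{thm:CF}
Let $O$ be the orbit through $q$.
\begin{enumerate}[label=(\alph*)]
\item There is a homomorphism $\pi_2(O,q) \to G_q$, natural under morphisms of transitive algebroids over $O$, with central image $\widetilde N_q$, and $N_q = \{ v \in Z(\mathfrak g_q) : \exp v \in \widetilde N_q \}$.
\item Parallel transport by $\nb$ along an $A$-path from $q$ to $q'$ restricts to an isomorphism $\mathfrak g_q \to \mathfrak g_{q'}$ taking $N_q$ onto $N_{q'}$.
\item $A$ is integrable if and only if no sequence of nonzero elements $v_k \in N_{q_k}$ converges to a point of the zero section. In particular, $A_O$ is integrable if and only if $N_q$ is discrete.
\item If $A$ is integrable, then $\mathcal G(A)$ is a Lie groupoid integrating it, with Hausdorff, simply connected source fibers $X_q$. Right translation of velocities identifies paths in $X_q$ starting at the unit with $A$-paths starting at $q$, and the endpoint of such a path is its class.
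\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:shift}
If the solution of \eqref{e:b} has $b(\epsilon,T) = v$ for all $\epsilon$, where $v$ is a fixed element of a monodromy group, then $a_0 \sim a_1$.
\end{lemma}

\begin{proof}
The two boundary paths from $(0,0)$ to $(1,T)$ are homotopic in the rectangle, so their images under $a\,\dd t + b\,\dd\epsilon$ have the same class. Thus $[a_1] = [v]\,[a_0]$ in $\mathcal G(A)$, and $[v]$ is a unit.
\end{proof}

\begin{example}
\label{ex:extension}
Let $\omega$ be a closed $2$-form on a connected manifold $M$, with values in a vector space $V$. The bundle $TM \oplus V$ is a Lie algebroid, denoted by $TM \oplus_\omega V$, whose anchor is the projection and whose bracket is
\[
\bigl[ (X,f),(Y,g) \bigr] = \bigl( [X,Y],\, X[g] - Y[f] + \omega(X,Y) \bigr).
\]
Its monodromy group is the group of periods of $\omega$ over spheres \cite{CF}. This group need not be discrete, which is the source of the nonintegrable examples of Almeida and Molino \cite{AM}.
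\end{example}

\section{Uniqueness and least action for short times}
\label{sec:local}

\subsection{Monodromy and the action}

We call $H$ \emph{convex} if it is hyperregular and convex on each fiber. In that case, $H$ and $L$ have positive definite fiber Hessians, and each is the convex conjugate of the other. For any bundle metric and any $R > 0$, we get
\begin{equation}
\label{e:superlinear}
L(a) \geq R \lvert a \rvert - \max \bigl\{ H(p) : p \in A^*_{\tau(a)},\ \lvert p \rvert \leq R \bigr\},
\end{equation}
and likewise with $H$ and $L$ exchanged. So both are superlinear, uniformly over compact subsets of $Q$. Moreover, $S_L(a) = \max_{p} S(a,p)$, and the maximum is attained only at $p = \dd L^\ver(a)$.

\begin{definition}
For convex $H$, an $(A \oplus A^*)$-path $(a,p)$ has \emph{least action} if
\[
S(a,p) = \max_{p'} S(a,p') = \min_{a' \sim a} \max_{p'} S(a',p').
\]
That is, $p = \dd L^\ver(a)$ and $a$ minimizes $S_L$ on its whole class.
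\end{definition}

By Theorem~\ref{thm:HS}, a path of least action is a solution. The next lemma produces competitors from monodromy.

\begin{lemma}
\label{lem:competitor}
Let $H$ be hyperregular, let $(a,p)$ be a solution on $[0,T]$, and let $v(t)$ be the $\nb$-parallel transport along $a$ of $v_0 \in \mathfrak g_{q(0)}$. Then $\langle p,v \rangle$ is constant, and
\[
S_L(a + v/T) = S_L(a) + \langle p(0), v_0 \rangle + O\bigl( \lvert v_0 \rvert^2 \bigr) \qquad \text{as } v_0 \to 0 .
\]
For fixed $T$, the error is uniform over compact families of solutions. If $v_0 \in N_{q(0)}$, then $a + v/T \sim a$.
\end{lemma}

\begin{proof}
Since $\rho(v) = 0$, each $a_\epsilon = a + \epsilon v/T$ is an $A$-path over $q$, and \eqref{e:LP} gives
\[
\frac{\dd}{\dd t} \langle p,v \rangle = \langle \nb^*_a p, v \rangle = -\bigl\langle \dd H^\hor(p), \rho(v) \bigr\rangle = 0 .
\]
The expansion is Taylor's formula, since $\dd L^\ver(a) = p$ and $v$ solves a linear equation whose coefficients depend continuously on $a$. Finally, $b = t\,v(t)/T$ solves \eqref{e:b} for the family $a_\epsilon$, because $\nb_a v = 0$ and $[v,v] = 0$. If $v_0 \in N_{q(0)}$, then $b(\epsilon,T) = v(T) \in N_{q(T)}$, and Lemma~\ref{lem:shift} applies.
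\end{proof}

\subsection{A variational characterization of integrability}

The first equivalence below needs only the hyperregularity assumed in \cite[Theorem 5.3]{HS}. Its forward implication is close to \cite{MMM}, and for geodesic flows the equivalence parallels the use of the exponential map in \cite{CF}.

\begin{theorem}
\label{thm:local}
For any hyperregular $H \in C^\infty(A^*)$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A$ is integrable.
\item For every compact $C \subset A^*$, there is $T_0 > 0$ such that, for $0 < T \leq T_0$, distinct solutions on $[0,T]$ with $p(0) \in C$ lie in distinct classes.
\end{enumerate}
If $H$ is convex, they are also equivalent to:
\begin{enumerate}[resume, label=(\roman*)]
\item For all compact $C \subset A^*$ and $D \subset Q$, there is $T_0 > 0$ such that, for $0 < T \leq T_0$, every solution on $[0,T]$ with $p(0) \in C$ satisfies
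\[
S(a,p) \leq \max_{p'} S(a',p')
\]
for all $a' \sim a$ with base path in $D$.
\end{enumerate}
When these hold, $T_0$ can be chosen so that the inequality is strict for $a' \neq a$. If $H$ is also bounded above on the zero section, one may take $D = Q$.
\end{theorem}

\begin{proof}
Assume (i). Homotopic paths have the same initial point, so we may cover $\pi(C)$ by finitely many small compact sets and treat each separately. Thus we may assume that $\mathcal G(A)$ has a chart $(q,x)$, with $q$ near $\pi(C)$ and $\lvert x \rvert < 3$, in which the source is $q$ and the units are $x = 0$. Right translation pulls $H$ and $L$ back to functions $H_q$ on $T^*X_q$ and $L_q$ on $TX_q$, which depend smoothly on $q$ in the chart. By Remark~\ref{rmk:pullback}, the solution with initial value $p \in A^*_q$ corresponds to the trajectory $x(t;p)$ of $H_q$ starting at $x = 0$ with covector $p$. For $p \in C$ and small $T_0$, it stays in $\lvert x \rvert < 1$.

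As $T \to 0$, the map $p \mapsto \bigl( \pi(p), x(T;p)/T \bigr)$ converges in $C^1$, near $C$, to the diffeomorphism $\dd H^\ver$. It is therefore injective on $C$ for small $T$, which proves (ii).

Now let $H$ be convex. For $T_0$ small, uniformly in $p \in C$, the method of characteristics solves
\[
\partial_t W + H_q(x, \partial_x W) = 0, \qquad W(0,x) = \langle p,x \rangle,
\]
for $0 \leq t \leq T_0$ and $\lvert x \rvert \leq 1$, and $x(t;p)$ is the characteristic from $0$. A path $a' \sim a$ corresponds to a path $x'$ in $X_q$ from $0$ to $x(T;p)$. If $x'$ stays in the closed unit ball, Fenchel's inequality gives
\[
S_L(a') \geq \int_0^T \bigl( \langle \partial_x W, \dot x' \rangle - H_q(x', \partial_x W) \bigr) \,\dd t = W\bigl( T, x(T;p) \bigr) = S(a,p).
\]
Equality forces $\dot x' = \dd H_q^\ver(x', \partial_x W)$, and hence $a' = a$. If $x'$ leaves the ball, it first reaches the unit sphere, since $X_q$ is Hausdorff. Up to that time, $L_q \geq \lvert \dot x' \rvert - C_1$ by \eqref{e:superlinear}. Afterwards, $L \geq -C_2$, where $C_2 \geq 0$ bounds $H$ from above on the zero section over $D$. Thus $S_L(a') \geq 1 - (C_1 + C_2) T$, while $S(a,p) = O(T)$. This proves (iii) and the last two assertions.

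Conversely, suppose $A$ is not integrable. Choose nonzero $v_k \in N_{q_k}$ with $v_k \to 0_q$ and $v_k / \lvert v_k \rvert \to \hat v$. Choose $p_* \in A^*_q$ with $\langle p_*, \hat v \rangle < 0$, and $p_k \in A^*_{q_k}$ with $p_k \to p_*$. Let $C$ and $D$ be compact neighborhoods of $p_*$ and $q$. We show that (ii) and (iii) fail for every sufficiently small fixed $T$.

For large $k$, the solution from $p_k$ has its base path in $D$. By Lemma~\ref{lem:competitor}, there is a homotopic path with the same base path whose action differs by $\langle p_k, v_k \rangle + O(\lvert v_k \rvert^2) < 0$. So (iii) fails.

For $p$ near $p_*$, let $a_p$ be the solution with initial value $p$, and let $e(p) \in Q$ be its final base point. For a curve $p(\epsilon)$ in a fiber of $A^*$, equation \eqref{e:b} for the family $a_{p(\epsilon)}$ gives
\[
b(\epsilon,T) = J\bigl( p(\epsilon) \bigr)\, \partial_\epsilon p(\epsilon),
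\]
where $J(p) \colon A^*_{\pi(p)} \to A_{e(p)}$ is linear and depends smoothly on $p$. Evaluating \eqref{e:b} at $t = 0$ shows that $J(p_*)/T$ tends to the fiber Hessian of $H$ as $T \to 0$. Hence, for small $T$, the map $J(p)$ is invertible near $p_*$.

Transport $v_k$ along $a_{p_k}$ to obtain nonzero $w_k \in N_{e(p_k)}$ with $\lvert w_k \rvert \to 0$. Trivialize $A$ near $q$ and near $e(p_*)$, and extend $w_k$ to a constant section. In $A^*_{q_k}$, solve
\[
\partial_\epsilon p = J(p)^{-1} w_k, \qquad p(0) = p_k .
\]
For large $k$, the solution exists for $\epsilon \in [0,1]$, stays in $C$, and satisfies
\[
p(1) - p(0) = J(p_*)^{-1} w_k + o\bigl( \lvert w_k \rvert \bigr) \neq 0 .
\]
Since $\rho(b) = \partial_\epsilon q$, the curve $e(p(\epsilon))$ is an integral curve of $\rho(w_k)$. It starts at a zero of this vector field, so it is constant. Thus $b(\epsilon,T) = w_k \in N_{e(p_k)}$ for all $\epsilon$, and Lemma~\ref{lem:shift} gives $a_{p(0)} \sim a_{p(1)}$. So (ii) fails.
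\end{proof}

\subsection{Examples}

\begin{example}
For $A = TQ$, condition (iii) is the theorem of Weierstrass. For the cotangent algebroid of a Poisson manifold, with the kinetic energy of any bundle metric, Theorem~\ref{thm:local} gives a criterion for integrability: short geodesics must minimize energy in their cotangent homotopy classes, locally uniformly.
\end{example}

\begin{example}
\label{ex:foliated}
Foliate $Q = S^2 \times \R$ by the unit spheres $S^2 \times \{s\}$, and apply Example~\ref{ex:extension} leafwise, with $V = \R$ and $\omega$ equal to $s$ times the area form. The monodromy groups are $4\pi s \mathbb Z$, so every $A_O$ is integrable, but $A$ is not. For $H = \frac12 \lvert p \rvert^2$, the constant path $(0,1)$ is a solution on each leaf. It is homotopic to $(0,\, 1 - 4\pi \lvert s \rvert / T)$, which has smaller action when $0 < \lvert s \rvert < T/(2\pi)$.
\end{example}

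\section{Homotopy classes over an arbitrary orbit}
\label{sec:orbit}

\subsection{An integrable quotient}

Fix $q_0 \in Q$, with orbit $O$. For $q \in O$, let $V_q$ be the identity component of the closure of $N_q$. It is a linear subspace of $Z(\mathfrak g_q)$. Put
\[
V \coloneqq V_{q_0}, \qquad \Lambda \coloneqq N_{q_0} \cap V .
\]
The group $\Lambda$ is dense in $V$, since $V$ is open in the closure of $N_{q_0}$. By Theorem~\ref{thm:CF}(c), $V = 0$ exactly when $A_O$ is integrable. The quotient below is modeled on Molino's passage to leaf closures \cite{Mo}. Compare \cite{AA}, where integrability is restored by an extension instead.

\begin{lemma}
\label{lem:quotient}
The spaces $V_q$ form an ideal $\mathcal V \subset A_O$, and $\bar A \coloneqq A_O / \mathcal V$ is integrable.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CF}(b), the $V_q$ are preserved by parallel transport. They therefore form a smooth subbundle invariant under $\nb$. On $\ker\rho$ we have $\nb_X v = [X,v]$, so $\mathcal V$ is an ideal.

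Since $G = G_{q_0}$ is simply connected, $\exp$ maps $Z(\mathfrak g_{q_0})$ isomorphically onto the identity component of the center of $G$. Hence the closure of $\widetilde N_{q_0}$ has identity component $\exp V$, and the image of $\widetilde N_{q_0}$ in $G/\exp V$ is discrete. This quotient is the simply connected group of $\mathfrak g_{q_0}/V$, and by naturality the image is the group $\widetilde N_{q_0}$ of $\bar A$. Now apply Theorem~\ref{thm:CF}(a) and (c).
\end{proof}

Let $M$ be the source fiber of $\mathcal G(\bar A)$ over $q_0$, and let $o \in M$ be the unit. It is a simply connected manifold of dimension
\[
n \coloneqq \operatorname{rank} A - \dim V,
\]
and the target map $\tg \colon M \to O$ is a principal bundle.

\begin{lemma}
\label{lem:model}
There are a closed $V$-valued $2$-form $\omega$ on $M$ and a fiberwise bijective morphism $\phi \colon TM \oplus_\omega V \to A$ covering $\tg$, with the following properties.
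\begin{enumerate}[label=(\alph*)]
\item The map $\zeta = (\gamma,z) \mapsto \phi(\dot\gamma,\dot z)$ is a bijection from paths in $M \times V$ starting at $(o,0)$ to $A$-paths starting at $q_0$.
\item The group of periods of $\omega$ over spheres is $\Lambda$. In particular, $\Lambda$ is countable.
\item Two paths $\zeta_0, \zeta_1$ have the same class if and only if $\gamma_0(T) = \gamma_1(T)$ and
\begin{equation}
\label{e:class}
[\zeta_1 : \zeta_0] \coloneqq z_1(T) - z_0(T) + \int_0^1 \!\! \int_0^T \omega(\partial_\epsilon \gamma, \partial_t \gamma) \,\dd t \,\dd\epsilon \pmod{\Lambda}
\end{equation}
vanishes, where $\gamma_\epsilon$ is any homotopy from $\gamma_0$ to $\gamma_1$ with fixed endpoints.
\end{enumerate}
Given a bundle metric on $A$, we may arrange that $\phi(TM)$ and $\phi(V)$ are orthogonal.
\end{lemma}

\begin{proof}
The algebroid $A_O$ acts on $M$ through the right-invariant vector fields of $\bar A$. Let $E = \tg^* A_O$ be the action algebroid and $\phi \colon E \to A$ the projection. The anchor of $E$ is onto, with abelian kernel $\tg^* \mathcal V$, so the bracket induces a flat $TM$-connection on this kernel. As $M$ is simply connected, parallel transport from $o$ identifies the kernel with $M \times V$. Its orthogonal complement then identifies $E$ with $TM \oplus_\omega V$, where $\omega$ is the curvature of the splitting and is closed by the Jacobi identity.

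An $A$-path $a$ starting at $q_0$ lies in $A_O$. Its image in $\bar A$ determines a path $\gamma$ in $M$ by Theorem~\ref{thm:CF}(d), and $(\gamma,a)$ is the unique $E$-path from $o$ that lifts $a$. This proves (a). Smooth families lift in the same way, and $\phi$ respects \eqref{e:b}, so $A$-homotopies correspond to $E$-homotopies.

For a family $\zeta_\epsilon$, the solution of \eqref{e:b} is $b = (\partial_\epsilon \gamma, w)$, where $\partial_\epsilon \dot z = \partial_t w + \omega(\partial_t \gamma, \partial_\epsilon \gamma)$. So the family is an $E$-homotopy exactly when $\gamma_\epsilon(T)$ is constant and
\begin{equation}
\label{e:homotopy}
\partial_\epsilon z_\epsilon(T) + \int_0^T \omega(\partial_\epsilon \gamma, \partial_t \gamma) \,\dd t = 0 .
\end{equation}
In that case, the expression in \eqref{e:class} is zero in $V$. Conversely, if it is zero for some $\gamma_\epsilon$, then \eqref{e:homotopy} is solved by $z_\epsilon = (1-\epsilon) z_0 + \epsilon z_1 + t\,k(\epsilon)$, for a suitable $k$ with $k(0) = k(1) = 0$. Changing $\gamma_\epsilon$ changes the expression by an arbitrary period. This proves (c), with the period group in place of $\Lambda$. Applying it to the paths $(o, tv/T)$ and $(o,0)$ shows that $v \in V$ is a period if and only if $v \in N_{q_0}$, which is (b).
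\end{proof}

We say that the class of $\zeta$ \emph{lies over} $y = \gamma(T) \in M$. The invariant \eqref{e:class} is additive, so after a choice of reference path it identifies the classes over $y$ with $V/\Lambda$. There is one such class if $V = 0$, and there are uncountably many otherwise.

\subsection{Least action along a single solution}

We can now say exactly which stationary paths in Theorem~\ref{thm:HS} are locally of least action.

\begin{theorem}
\label{thm:single}
Let $H$ be convex and bounded above on the zero section. For an $(A \oplus A^*)$-path $(a,p)$ starting at $q_0$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item All sufficiently short subarcs of $(a,p)$ have least action.
\item Equations \eqref{e:LP} hold, and $p(0)$ annihilates $V$.
\end{enumerate}
A solution for which $p(0)$ does not annihilate $V$ has no subarc of least action.
\end{theorem}

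\begin{proof}
Either condition implies that $(a,p)$ is a solution. By Lemma~\ref{lem:competitor}, $p(t)$ then annihilates $V_{q(t)}$ for all $t$ or for none. In the second case, consider a subarc starting at time $t$, and choose a unit vector $\hat v \in V_{q(t)}$ with $\langle p(t), \hat v \rangle < 0$. By density, there are nonzero $v_k \in N_{q(t)}$ with $v_k \to 0$ and $v_k / \lvert v_k \rvert \to \hat v$. Lemma~\ref{lem:competitor} gives homotopic paths of smaller action.

In the first case, $p$ lies in the Poisson submanifold $\bar A^* \subset A^*$. It is thus an integral curve for the restriction $\bar H$, and the associated $\bar A$-path is the projection $\bar a$ of $a$. The function $\bar H$ is superlinear with positive definite fiber Hessian, so it is convex in our sense. Apply Theorem~\ref{thm:local} to $\bar A$, with $C$ the image of $p$. On any short subarc, $a' \sim a$ implies $\bar a' \sim \bar a$, and so
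\[
S(a,p) = S(\bar a,p) \leq \max_{p' \text{ in } \bar A^*} S(\bar a',p') \leq \max_{p' \text{ in } A^*} S(a',p'). \qedhere
\]
\end{proof}

\section{Construction of solutions in a prescribed class}
\label{sec:construction}

\subsection{Tonelli Hamiltonians}

\begin{definition}
A convex Hamiltonian is \emph{Tonelli} if there are a bundle metric on $A$ and a complete Riemannian metric on $Q$ such that $\lvert \rho(a) \rvert \leq \lvert a \rvert$ and $H$ is bounded above on $\{ \lvert p \rvert \leq 1 \}$. A \emph{potential} is a bounded smooth function $U$ on $Q$. Potentials form a Fr\'echet space $\mathcal P$, under uniform convergence together with $C^\infty$ convergence on compact sets.
\end{definition}

If $Q$ is compact, every convex Hamiltonian is Tonelli. If $H$ is Tonelli, so is $H + U \circ \pi$ for every $U \in \mathcal P$. We use the following classical facts; see \cite{BGH}, \cite[Chapter 3]{Fa}, and \cite[Appendix B]{FF}.

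\begin{theorem}
\label{thm:tonelli}
Let $X$ be a complete connected Riemannian manifold. Suppose $\ell \in C^\infty(TX)$ has positive definite fiber Hessian, is superlinear uniformly over compact sets, and satisfies $\ell(w) \geq \lvert w \rvert - \mathrm{const}$. Consider absolutely continuous paths $[0,T] \to X$ with a given initial point.
\begin{enumerate}[label=(\alph*)]
\item The sublevel sets of the action are compact in the uniform topology.
\item Minimizers with a given final point exist and are smooth solutions of the Euler--Lagrange equations.
\item The minimal action is a locally semiconcave function of the final point, and its superdifferential contains the final momentum of every minimizer.
\end{enumerate}
\end{theorem}

For the rest of this section, fix a Tonelli Hamiltonian $H$, a point $q_0$, and $T > 0$. Use $\phi$ to pull back the bundle metric to Riemannian metrics on $M$ and on $M \times V$, with $TM$ orthogonal to $V$.

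\begin{lemma}
\label{lem:complete}
Both metrics are complete.
\end{lemma}

\begin{proof}
Let $\gamma \colon [0,l) \to M$ have unit speed, with $l < \infty$. The $A$-path $a = \phi(\dot\gamma,0)$ has unit norm, so its base path converges in $Q$ to a point $q_1$. Write $a = a^I(t) e_I$ in a frame near $q_1$. The coefficients are bounded, and $\dot q = a^I(t) \rho(e_I)$. This equation can be solved backward from $q(l) = q_1$ within the orbit of $q_1$. By uniqueness, $q_1 \in O$ and $q(t) \to q_1$ in the manifold topology of $O$.

The path $\gamma$ solves the corresponding equation for the invariant vector fields of the $e_I$ on the principal bundle $M \to O$. Solve that equation backward from any point over $q_1$. Near $t = l$, the path $\gamma$ is a translate of this solution, so it converges. Thus $M$ is complete. A path of finite length in $M \times V$ therefore projects into a compact subset of $M$, over which the norms on $V$ are uniformly equivalent, so it converges too.
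\end{proof}

By \eqref{e:superlinear}, Theorem~\ref{thm:tonelli} applies to $\ell = L \circ \phi$ on $M \times V$. It also applies on $M$ to
\[
\bar\ell(w) \coloneqq \min_{u \in V} \ell(w,u).
\]
Indeed, the minimum is attained at a unique $u(w)$, which is smooth in $w$, and the fiber Hessian of $\bar\ell$ is a Schur complement of that of $\ell$.

We write $S_L(\zeta)$ for the action of an absolutely continuous path $\zeta = (\gamma,z)$ starting at $(o,0)$. Let $c(y)$ be its minimum subject to $\gamma(T) = y$, with $z(T)$ free, and let $K(y)$ be the set of minimizers. Thus $\zeta \in K(y)$ exactly when $\gamma$ is a minimizer for $\bar\ell$ and $\dot z = u(\dot\gamma)$. It follows that $c$ is locally semiconcave, that $K(y)$ is nonempty, and that its members are smooth and determined by $\gamma$. By Theorem~\ref{thm:tonelli}(a), the set $K(Y) = \bigcup_{y \in Y} K(y)$ is compact whenever $Y \subset M$ is. We write $\dist(\zeta_0,\zeta_1)$ for the uniform distance between $\gamma_0$ and $\gamma_1$, ignoring the second components. This metrizes $K(Y)$.

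\begin{lemma}
\label{lem:momentum}
The final momentum embeds $K(y)$ topologically in the superdifferential of $c$ at $y$. If $U$ ranges over a uniformly bounded set of potentials, the minimal actions $c(\cdot,U)$ of $H + U \circ \pi$ have a common Lipschitz constant on each closed coordinate ball $Y \subset M$.
\end{lemma}

\begin{proof}
For such $U$ and for $y \in Y$, the minimizers have bounded action and hence bounded length. So they stay in a compact set, and each has bounded speed at some time. The energy is conserved, and it is proper over compact sets. Therefore the lifts of the minimizers to $T^*M$ stay in one compact set. By Theorem~\ref{thm:tonelli}(c), this bounds the derivative of the locally Lipschitz function $c(\cdot,U)$ wherever it exists, proving the second claim. For fixed $U$, the lifts are orbits of one vector field within a compact set. Hence the final momentum determines $\gamma$ and depends continuously on it, which proves the first claim.
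\end{proof}

\subsection{An obstruction class}

When $V \neq 0$, a class is not a closed constraint, because $\Lambda$ is dense. We will try to lift the invariant \eqref{e:class} from $V/\Lambda$ to $V$ near $K(y)$, and then minimize on level sets of the lift. The integral in \eqref{e:class} is a multivalued functional in the sense of Novikov \cite{No}, and we begin with its local branches.

Near the diagonal of $M \times M$, short geodesics give a homotopy between the two projections. Applying the associated homotopy operator to $\omega$ gives a $V$-valued $1$-form $\beta$ that vanishes on the diagonal and satisfies $\dd\beta = \mathrm{pr}_2^* \omega - \mathrm{pr}_1^* \omega$. For absolutely continuous paths with $\dist(\zeta_0,\zeta_1)$ small, put
\[
\Delta(\zeta_0,\zeta_1) \coloneqq z_1(T) - z_0(T) + \int_{(\gamma_0,\gamma_1)} \beta \ \in V .
\]
Below, the paths $\gamma_i$ stay in a fixed compact set, so ``small'' has a uniform meaning. We record four properties.
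\begin{enumerate}[label=(P\arabic*)]
\item For smooth paths over the same $y$, we have $\Delta(\zeta_0,\zeta_1) = [\zeta_1 : \zeta_0]$ modulo $\Lambda$. This is \eqref{e:class} for the geodesic homotopy.
\item The function $\Delta(\zeta_0,\cdot)$ is continuous on sublevel sets of $S_L$. Indeed, line integrals of a smooth form are continuous under uniform convergence of paths of bounded length.
\item For nearby paths over the same $y$, we have $\Delta(\zeta_0,\zeta_1) + \Delta(\zeta_1,\zeta_2) = \Delta(\zeta_0,\zeta_2)$. To see this, let $\beta_{ij}$ be the pullbacks of $\beta$ to a tubular neighborhood of the diagonal in $M^3$. The form $\beta_{01} + \beta_{12} - \beta_{02}$ is closed and vanishes on the diagonal, so it equals $\dd\chi$ for a function $\chi$ vanishing there. The path $(\gamma_0,\gamma_1,\gamma_2)$ begins and ends on the diagonal.
\item If $\omega = \dd\theta$ on a small ball $Y \subset M$, then $\beta = \mathrm{pr}_2^* \theta - \mathrm{pr}_1^* \theta + \dd\kappa$ on $Y \times Y$, where $\kappa$ vanishes on the diagonal. This follows from the Poincar\'e lemma, and it gives $\chi = \kappa_{01} + \kappa_{12} - \kappa_{02}$ on $Y^3$.
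\end{enumerate}
By (P3), $\Delta$ is an Alexander--Spanier $1$-cocycle on $K(y)$ with coefficients in $V$.

\begin{definition}
A point $y \in M$ is \emph{unobstructed} if the class of $\Delta$ in $\check H^1\bigl( K(y); V \bigr)$ is zero. Explicitly, there is a function $h \colon K(y) \to V$ such that
\begin{equation}
\label{e:coboundary}
h(\zeta_1) - h(\zeta_0) = \Delta(\zeta_0,\zeta_1)
\end{equation}
whenever $\dist(\zeta_0,\zeta_1)$ is sufficiently small. Let $\Sigma \subset M$ be the set of all other points.
\end{definition}

\begin{lemma}
\label{lem:key}
The infimum of $S_L$ on every class over $y$ is $c(y)$. If $V \neq 0$ and $y \notin \Sigma$, then every class over $y$ contains a sequence of distinct solutions whose actions tend to $c(y)$.
\end{lemma}

\begin{proof}
Write $K = K(y)$, and fix $\zeta_* = (\gamma_*,z_*) \in K$. For $v \in V$, the path $\zeta_*^v = (\gamma_*,\, z_* + tv/T)$ has $[\zeta_*^v : \zeta_*] = v + \Lambda$, and $S_L(\zeta_*^v) \to c(y)$ as $v \to 0$. Every coset of $\Lambda$ has $0$ in its closure, so the first claim follows. We prove the second in three steps.

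\emph{Step 1: lifting the invariant.}
Take $h$ as in \eqref{e:coboundary}, with $h(\zeta_*) = 0$. By (P1), the function $h(\zeta) - [\zeta : \zeta_*] \in V/\Lambda$ is locally constant on $K$, so it takes finitely many values. Subtracting representatives of these values, we may assume that
\begin{equation}
\label{e:lift}
h(\zeta) = [\zeta : \zeta_*] \pmod{\Lambda}
\end{equation}
on $K$, and still $h(\zeta_*) = 0$. Choose $r > 0$ such that \eqref{e:coboundary} and (P1)--(P3) hold at distances below $4r$. Let $\mathcal N$ be the set of absolutely continuous paths from $(o,0)$ with $\gamma(T) = y$ and $\dist(\zeta,K) \leq r$. Extend $h$ to $\mathcal N$ by
\[
h(\zeta) \coloneqq h(\zeta_0) + \Delta(\zeta_0,\zeta), \qquad \zeta_0 \in K, \quad \dist(\zeta_0,\zeta) < 2r .
\]
By (P3), this is independent of $\zeta_0$, and \eqref{e:coboundary} holds for nearby members of $\mathcal N$. By (P2), $h$ is continuous on sublevel sets of $S_L$. By (P1), \eqref{e:lift} holds for all smooth $\zeta \in \mathcal N$.

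\emph{Step 2: constrained minimization.}
By compactness of sublevel sets, there is $\eta > 0$ such that $S_L \geq c(y) + \eta$ on the part of $\mathcal N$ where $\dist(\zeta,K) = r$. For the same reason, $S_L$ has a minimizer $\zeta^v$ on $\mathcal N \cap h^{-1}(v)$. This set contains $\zeta_*^v$, so $S_L(\zeta^v) \to c(y)$ as $v \to 0$. In particular, $\dist(\zeta^v,K) < r$ for small $v$.

We claim that $\zeta^v = (\gamma,z)$ is then smooth. Fix $t_0 \in [0,T]$, a small ball $Y$ centered at $\gamma(t_0)$, and a compactly supported $1$-form $\theta$ on $M$ with $\dd\theta = \omega$ on $Y$. The substitution
\[
\tilde z(t) = z(t) + \int_0^t \theta(\dot\gamma)
\]
replaces $\ell$ by $\tilde\ell(w,u) = \ell\bigl( w, u - \theta(w) \bigr)$. Theorem~\ref{thm:tonelli} applies to $\tilde\ell$, with the correspondingly transformed metric. Let $I$ be a short closed interval that is a neighborhood of $t_0$ in $[0,T]$. Replace $(\gamma,\tilde z)$ on $I$ by any absolutely continuous path in $Y \times V$ with the same endpoints. For small $Y$, the resulting path $\zeta'$ lies in $\mathcal N$, and (P4) gives
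\[
h(\zeta') - h(\zeta^v) = \Delta(\zeta^v,\zeta') = \tilde z'(T) - \tilde z(T) = 0 .
\]
Hence $(\gamma,\tilde z)|_I$ minimizes the action of $\tilde\ell$ among paths in $Y \times V$. As $I$ shrinks, its action tends to zero, while the action of paths leaving $Y \times V$ stays above a positive constant. So it is a global minimizer for short $I$, and it is smooth by Theorem~\ref{thm:tonelli}(b). This proves the claim.

\emph{Step 3: solutions.}
Let $\zeta_\epsilon$ be an $A$-homotopy through $\zeta^v$. For small $\lvert \epsilon \rvert$, it stays in $\mathcal N$. The function $h(\zeta_\epsilon)$ is continuous, and by \eqref{e:lift} it takes values in the countable set $v + \Lambda$, so it is constant. Therefore $\zeta^v$ is stationary for $S_L$, and it is a solution by Theorem~\ref{thm:HS}.

Finally, given a class over $y$, choose distinct $v_k \to 0$ in the corresponding coset of $\Lambda$. The solutions $\zeta^{v_k}$ lie in that class by \eqref{e:lift}, and they are distinct because $h(\zeta^{v_k}) = v_k$.
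\end{proof}

\subsection{Vanishing of the obstruction}

\begin{lemma}
\label{lem:small}
The set $\Sigma$ is closed. If it is nonempty, its Hausdorff dimension is at most $n-2$.
\end{lemma}

\begin{proof}
Let $y \notin \Sigma$, and let $Y$ be a small closed ball centered at $y$. By (P4) and the proof of (P3), the expression
\[
\Delta(\zeta_0,\zeta_1) - \kappa\bigl( \gamma_0(T), \gamma_1(T) \bigr)
\]
is a cocycle on $K(Y)$ that restricts to $\Delta$ on each $K(y')$. An Alexander--Spanier class that vanishes on a closed subset of a compact metric space vanishes on a neighborhood of it \cite[\S6.6]{Sp}. By compactness, such a neighborhood of $K(y)$ contains $K(y')$ for all $y'$ near $y$. Hence $\Sigma$ is closed.

If the superdifferential of $c$ at $y$ has dimension at most one, then $K(y)$ is homeomorphic to a compact subset of $\R$, by Lemma~\ref{lem:momentum}. Thus $\check H^1(K(y);V) = 0$ and $y \notin \Sigma$. For a locally semiconcave function on an $n$-manifold, the points where the superdifferential has dimension at least two form a set of Hausdorff dimension at most $n-2$ \cite{AAC}.
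\end{proof}

A second criterion uses the fact that monodromy comes from spheres in $O$. For $\zeta \in K(y)$, define the \emph{occupation measure} $\mu_\zeta$ on $Q$ by
\[
\int_Q f \,\dd\mu_\zeta = \int_0^T f\bigl( \tg(\gamma(t)) \bigr) \,\dd t .
\]

\begin{lemma}
\label{lem:finite}
If the measures $\mu_\zeta$, $\zeta \in K(y)$, span a finite-dimensional space, then $y \notin \Sigma$.
\end{lemma}

\begin{proof}
The support of $\mu_\zeta$ is the image of the base path $\tg \circ \gamma$. So all these base paths lie in the union $Z$ of the images of finitely many of them. The set $Z$ is compact in $O$ and has finite length, hence covering dimension at most one. Cover it by finitely many small open subsets of $O$, no three of which meet, and let $W$ be their union. A partition of unity maps $W$ to the nerve of the cover, which is a graph. Map this graph back to $O$ by sending each vertex to a point of its open set and each edge to a short geodesic. The composite is close to the inclusion $W \to O$, and so homotopic to it. Thus every $2$-sphere in $W$ is null-homotopic in $O$. Since $\pi_2$ of a Lie group vanishes, $\pi_2(M) \to \pi_2(O)$ is injective. Hence every $2$-sphere in $\tg^{-1}(W)$ is null-homotopic in $M$.

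Choose $r > 0$ such that the geodesic homotopy between any two members of $K(y)$ at distance below $r$ stays in $\tg^{-1}(W)$. Consider a closed chain $\zeta_0, \dots, \zeta_k = \zeta_0$ in $K(y)$ with steps shorter than $r$. The geodesic homotopies fit together into a sphere in $\tg^{-1}(W)$. The sum $\sum_i \Delta(\zeta_{i-1},\zeta_i)$ is the integral of $\omega$ over this sphere, so it is zero. We may therefore define $h$ by summing $\Delta$ along chains, starting from one chosen point in each chain component. This $h$ satisfies \eqref{e:coboundary}.
\end{proof}

We next perturb by a potential, following Ma\~n\'e \cite{Mn}. The idea that a generic potential bounds the dimension of the set of minimizing measures throughout a finite-dimensional family is due to Bernard and Contreras \cite{BC}, who proved this for Mather measures. We give a direct argument for our setting.

\begin{lemma}
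\label{lem:generic}
For all $U$ in a residual subset of $\mathcal P$, the Hamiltonian $H + U \circ \pi$ has $\Sigma = \emptyset$.
\end{lemma}

\begin{proof}
Put $k = n+1$. Fix a countable cover of $M$ by closed coordinate balls $Y$, and a countable set $\mathcal F \subset C_c^\infty(Q)$ that is uniformly dense in $C_0(Q)$. For such a ball $Y$, for $f \in \mathcal F^k$, and for rational $\delta > 0$, let $\mathcal B(Y,f,\delta)$ be the set of $U \in \mathcal P$ for which there exist $y \in Y$ and $\xi \in \R^k$, with $\lvert \xi \rvert \leq T \sup \lvert f \rvert$, such that
\begin{equation}
\label{e:cone}
c(y,\, U - s \cdot f) \leq c(y,U) + \xi \cdot s - \delta \lvert s \rvert \qquad \text{for all } s \in \R^k .
\end{equation}
This set is closed, because $c$ is jointly continuous and $(y,\xi)$ ranges over a compact set.

Suppose $y$ is obstructed for $H + U \circ \pi$. By Lemma~\ref{lem:finite}, there are $k+1$ linearly independent occupation measures $\mu_0, \dots, \mu_k$ of minimizers. By density, we can choose $f \in \mathcal F^k$ so that the points $\int f \,\dd\mu_j \in \R^k$ are affinely independent. Their convex hull contains a closed ball, with some center $\xi$ and rational radius $\delta$. Using the minimizers as competitors gives
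\[
c(y,\, U - s \cdot f) \leq c(y,U) + \min_j \, s \cdot \! \int f \,\dd\mu_j ,
\]
which implies \eqref{e:cone}. So $U$ belongs to one of the countably many sets $\mathcal B = \mathcal B(Y,f,\delta)$, and it suffices to show that each has empty interior.

Fix $U \in \mathcal P$, and write $F(y,s) = c(y,\, U - s \cdot f)$. By Lemma~\ref{lem:momentum}, the functions $F(\cdot,s)$ with $\lvert s \rvert \leq 1$ have a common Lipschitz constant $\lambda$ on $Y$. Suppose that $\lvert s_i \rvert \leq 1$ and $U - s_i \cdot f \in \mathcal B$ for $i = 0,1$, with witnesses $(y_i,\xi_i)$ satisfying $\lvert \xi_0 - \xi_1 \rvert \leq \delta$. Then
\begin{align*}
F(y_0,s_1) &\leq F(y_0,s_0) + \xi_0 \cdot (s_1 - s_0) - \delta \lvert s_1 - s_0 \rvert, \\
F(y_1,s_0) &\leq F(y_1,s_1) - \xi_1 \cdot (s_1 - s_0) - \delta \lvert s_1 - s_0 \rvert .
\end{align*}
Adding these gives $\delta \lvert s_1 - s_0 \rvert \leq 2\lambda \lvert y_1 - y_0 \rvert$. The range of $\xi$ is covered by finitely many sets of diameter $\delta$. Hence $\{ s : \lvert s \rvert \leq 1,\ U - s \cdot f \in \mathcal B \}$ is a finite union of Lipschitz images of subsets of $Y \subset \R^n$. It has measure zero in $\R^{n+1}$, so $U$ is not an interior point of $\mathcal B$.
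\end{proof}

\section{The global phase space principle}
\label{sec:main}

We now combine the preceding results. Recall that every class starting at $q_0$ lies over a point of the $n$-manifold $M$, which depends only on $A$ and $q_0$.

\begin{theorem}
\label{thm:main}
Let $A \to Q$ be any Lie algebroid and $H$ a Tonelli Hamiltonian on $A^*$. Fix $T > 0$ and $q_0 \in Q$, with orbit $O$, and consider classes of $A$-paths on $[0,T]$ starting at $q_0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A_O$ is integrable.
\item Every class contains a solution of \eqref{e:LP} that has least action.
\end{enumerate}
If $A_O$ is not integrable, then the following hold instead:
\begin{enumerate}[label=(\alph*)]
\item For almost every $y \in M$, exactly one of the uncountably many classes over $y$ contains a path of least action.
\item There is a closed set $\Sigma \subset M$, of Hausdorff dimension at most $n-2$, such that every class over $M \setminus \Sigma$ contains a sequence of distinct solutions of \eqref{e:LP}. Their actions converge to the infimum of $\max_p S(a,p)$ over the class.
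\item For all $U$ in a residual set of potentials, (b) holds for $H + U \circ \pi$ with $\Sigma = \emptyset$.
\end{enumerate}
In particular, for a generic potential every class contains a solution, whether or not $A$ is integrable.
\end{theorem}

\begin{proof}
By the first part of Lemma~\ref{lem:key}, a class over $y$ contains a path of least action exactly when it meets $K(y)$, and such a path is a solution. If $A_O$ is integrable, there is only one class over each $y$, so (ii) holds.

Otherwise $V \neq 0$, and there are uncountably many classes over each $y$. The function $c$ is differentiable almost everywhere. Wherever it is differentiable, $K(y)$ is a single path, by Lemma~\ref{lem:momentum}. This proves (a) and shows that (ii) fails. Statement (b) follows from Lemmas~\ref{lem:key} and~\ref{lem:small}, and (c) from Lemma~\ref{lem:generic}.
\end{proof}

\begin{example}
For $A = TQ$ with $Q$ connected, $M$ is the universal cover, and (ii) is Tonelli's theorem. For a Lie algebra, (ii) says that every element of the simply connected group is reached by a minimizing solution of the Lie--Poisson equations. In Example~\ref{ex:foliated}, (ii) holds on every orbit, although the conditions of Theorem~\ref{thm:local} fail. Thus existence of minimizers detects the discreteness of the monodromy groups, while short-time minimality also detects its local uniformity.
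\end{example}

\begin{example}
\label{ex:AM}
Let $Q = S^2 \times S^2$ and $A = TQ \oplus_\omega \R$, where $\omega = \sigma_1 + \sqrt2\, \sigma_2$ and $\sigma_1, \sigma_2$ are the area forms of the unit spheres. Then $M = Q$, $V = \R$, and $\Lambda = 4\pi (\mathbb Z + \sqrt2\, \mathbb Z)$. Take $H = \frac12 \lvert p \rvert^2$.

Over $y = q_0$, the class corresponding to a coset of $\Lambda$ contains the constant solutions $(0, v/T)$ for all $v$ in that coset. Their actions $v^2/(2T)$ accumulate at $0$, and this infimum is attained only in the trivial class.

Now let $y$ be antipodal to $q_0$ in the first factor. Rotating a meridian through an angle $\alpha$ sweeps out area $2\alpha$. This gives a loop in $K(y)$ on which $\Delta$ has period $\pm 4\pi$, so $y$ is obstructed, and the dimension bound in Lemma~\ref{lem:small} is attained. The same rotations show that every class over $y$ meets $K(y)$. So ``almost every'' cannot be replaced by ``every'' in (a).
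\end{example}

\begin{remark}
As Example~\ref{ex:AM} shows, classes over an obstructed point may still contain solutions. We have not determined whether, for a nongeneric Tonelli Hamiltonian, there can be a class over $\Sigma$ that contains none.
\end{remark}

\end{document}
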